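# Topological Cartier–Raynaud rings: integral and higher-rank presentations, and formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bals computed the homotopy ring of the $p$-typical topological Cartier–Raynaud ring $\mathcal R_A$. We extend his presentation to integral topological Cartier modules and to tori of every rank. In rank one we then determine the $\mathbb E_1$-structure for a large class of discrete $A$. For odd $p$, the ring spectrum $\mathcal R_{W(k)}$ is equivalent to the classical Cartier–Raynaud ring for every commutative ring $k$. For $p=2$ this holds for perfect rings and for smooth algebras over fields, but it fails in general.

## 1. Introduction

### Previous results

Antieau and Nikolaus [AN] introduced the $\infty$-category $\mathrm{TCart}_p$ of $p$-typical topological Cartier modules. Modules over an algebra $A$ in $\mathrm{TCart}_p$ are modules over a ring spectrum $\mathcal R_A$. The main theorem of Bals [Ba] presents $\pi_*\mathcal R_A$ over $\pi_*A$ by three generators $v,f,d$ and explicit relations. For $A=W(k)$ it gives the Cartier–Raynaud ring $R(k)$, which goes back to Illusie and Raynaud [IR]. To my knowledge this is the best known result. It concerns one prime, the circle group, and homotopy groups only.

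McCandless [Mc] defined integral topological Cartier modules. Relations among Frobenius, Verschiebung and differentials are known for big de Rham–Witt complexes [He2]. Carlsson, Douglas and Dundas [CDD] found such relations, at odd primes, for topological Hochschild homology based on a torus. I know of no computation of the full ring of operations in these settings, and of no identification of $\mathcal R_{W(k)}$ as a ring spectrum.

### New results

Let $L=\mathbb Z^r$ and $T=\mathbb R^r/L$. Call a subgroup $G\le GL_r(\mathbb Q)$ *admissible* if the set of lattices $\{gL: g\in G\}$ is closed under binary sums and intersections. Put $\Gamma=\{g\in G: gL\subseteq L\}$, a monoid of isogenies of $T$. Examples are:

- $GL_r(\mathbb Q)$ and $GL_r(\mathbb Z[1/p])$;
- for $r=1$, the group $G_S\le\mathbb Q_{>0}$ generated by a set $S$ of primes.

Section 2 defines a symmetric monoidal $\infty$-category $\mathrm{TCart}_G$. For $S=\{p\}$ it is $\mathrm{TCart}_p$, and for the set of all primes it is McCandless's category. For any $\mathbb E_1$-algebra $A$ in it we have $\mathrm{LMod}_A(\mathrm{TCart}_G)\simeq\mathrm{LMod}_{\mathcal R_A}(\mathrm{Sp})$. Homotopy groups of objects carry operators $F_\alpha,V_\alpha$ for $\alpha\in\Gamma$, and $d_\ell$ for $\ell\in L$. Write $\eta\in\pi_1A$ for the image of the Hopf map.

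**Theorem A.** *Let $G$ be admissible and $A\in\mathrm{Alg}(\mathrm{TCart}_G)$. There is an equivalence of spectra, natural in $A$,*
$$\mathcal R_A\simeq\bigoplus_{g\in G}\mathbb S[T]\otimes A .$$
*The graded ring $\pi_*\mathcal R_A$ is obtained from $\pi_*A$ by adjoining noncommuting generators $f_\alpha,v_\alpha$ of degree $0$ and $d_\ell$ of degree $1$, subject exactly to the following relations.*

- **(R1)** $d_{\ell+\ell'}=d_\ell+d_{\ell'}$ and $d_\ell^2=\eta d_\ell$.
- **(R2)** $f_1=v_1=1$, $\;f_{\alpha\beta}=f_\beta f_\alpha$ and $v_{\alpha\beta}=v_\alpha v_\beta$.
- **(R3)** $d_\ell f_\alpha=f_\alpha d_{\alpha\ell}$ and $v_\alpha d_\ell=d_{\alpha\ell}v_\alpha$.
- **(R4)** $f_\alpha v_\beta=v_{\alpha'}f_{\beta'}$ whenever $\alpha L+\beta L=L$, $\;\alpha\alpha'=\beta\beta'$ and $\alpha\alpha'L=\alpha L\cap\beta L$.
- **(R5)** If $(u_i)$ and $(w_i)$ are bases of $L$ with $\alpha u_i=n_iw_i$ and $n_i>0$, then for each $I\subseteq\{1,\dots,r\}$, with products in increasing order,
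$$f_\alpha\Big(\prod_{i\in I}d_{w_i}\Big)v_\alpha=\prod_{i\notin I}n_i\cdot\prod_{i\in I}\big(d_{u_i}+(n_i-1)\eta\big).$$
- **(R6)** For homogeneous $x\in\pi_*A$,
$$d_\ell x=d_\ell(x)+(-1)^{|x|}xd_\ell,\quad f_\alpha x=F_\alpha(x)f_\alpha,\quad xv_\alpha=v_\alpha F_\alpha(x),\quad v_\alpha xf_\alpha=V_\alpha(x).$$

For $G=G_S$, put $d=d_1$. Then (R4) and (R5) read
$$f_mv_n=v_nf_m\ \text{ if }\gcd(m,n)=1,\qquad f_nv_n=n,\qquad f_ndv_n=d+(n-1)\eta .$$
The case $S=\{p\}$ is Bals's theorem, which our proof does not use. (The relation printed as $xv=F(x)v$ in his statement is $xv=vF(x)$ in his proof.)

Now let $G=G_S$ and let $A$ be *discrete*, meaning $\pi_iA=0$ for $i\ne0$. An example is the ring $W_S(k)$ of Witt vectors of a commutative ring $k$ for the truncation set $\Gamma$. By Theorem A, $R(A):=\pi_*\mathcal R_A=R_0\oplus R_1$ lies in degrees $0$ and $1$. Regard it as a dg ring with zero differential. We call $\mathcal R_A$ *formal* if it is equivalent as an $\mathbb E_1$-ring to the Eilenberg–Mac Lane ring spectrum of this dg ring.

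**Theorem B.** *Let $G=G_S$ and let $A$ be discrete.*

1. *If $2\notin S$, then $\mathcal R_A$ is formal.*
2. *Let $2\in S$ and suppose $A$ has no $2$-torsion. Suppose also that $A/2=B\oplus V_2(A/2)$ for a subring $B$ stable under $F_n$ and $V_n$ for all odd $n\in\Gamma$. Then $\mathcal R_A$ is formal.*
3. *Let $2\in S$ and suppose some $x\in A\setminus F_2(A)$ satisfies $V_2(x)\in(\ker F_2)^2$. Then $\mathcal R_A$ is not formal. This happens for $A=W_S(k_0)$, where*
$$k_0=\mathbb F_2[a_1,a_2,a_3,b_1,b_2,b_3]/(a_i^2,\ b_i^2,\ a_1b_1+a_2b_2+a_3b_3).$$

*In particular, $\mathcal R_{W_S(k)}$ is formal for every commutative ring $k$ if and only if $2\notin S$.*

The ring $k_0$ comes from Koblitz's example of an ideal without divided powers [BO, §3].

**Corollary C.** *The $\infty$-category $\mathrm{LMod}_{W(k)}(\mathrm{TCart}_p)$ is equivalent to the derived $\infty$-category of dg modules over $R(k)$ in each of these cases:*

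- *$p$ is odd and $k$ is any commutative ring;*
- *$p=2$ and $k$ is a perfect $\mathbb F_2$-algebra, a smooth algebra over a field, or a smooth $\mathbb Z$-algebra.*

## 2. Cartier modules and their tensor product

Let $\mathcal O$ be the topological category with one object $h$, thought of as the torus. Its endomorphisms are the affine maps $z\mapsto\alpha z+t$, with $\alpha\in\Gamma$ and $t\in T$. Let $\mathcal F$ be its completion under finite coproducts.

The category $\mathcal F$ has pullbacks, given by the pullbacks of the underlying coverings. Indeed, for $\alpha,\beta\in\Gamma$ choose $\gamma\in\Gamma$ with $\gamma L=\alpha L\cap\beta L$. Then $(\alpha^{-1}\gamma,\beta^{-1}\gamma)$ identifies $T$ with the identity component of $\{(x,y):\alpha x=\beta y\}$, and the finitely many other components are translates of it. Moreover, an equation $\alpha\phi=\beta\psi$ in $\Gamma$ implies $\gamma^{-1}\alpha\phi\in\Gamma$. Postcomposition is a covering map on mapping spaces, so these strict pullbacks are also $\infty$-categorical pullbacks.

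Following [Mc], define
$$\mathrm{TCart}_G=\mathrm{Fun}^{\times}(\mathrm{Span}(\mathcal F),\mathrm{Sp}).$$
For $G=G_{\{p\}}$ this is $\mathrm{TCart}_p$ by [AN, Proposition 5.5] and [Mc, Proposition 3.2.8].

A span $X\xleftarrow{a}Z\xrightarrow{b}Y$ acts by $b_!a^*\colon M(X)\to M(Y)$. The *underlying spectrum* of $M$ is $M(h)$, and we write $\pi_*M=\pi_*M(h)$. The functor $M\mapsto M(h)$ is conservative and preserves limits and colimits.

Put $F_\alpha=\alpha^*$ and $V_\alpha=\alpha_!$. Let $[t]$ be restriction along translation by $t$; transfer along this translation is $[-t]$. Thus $\mathbb S[T]$ acts on $M(h)$. Let $d_\ell\in\pi_1\mathbb S[T]$ be the reduced stable class of the loop $\ell\in L=\pi_1T$.

As in [BGS] and [Ba], the tensor product is Day convolution for the cartesian product. Since $h\times h$ does not exist in $\mathcal F$, we form products in presheaves and give the details.

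Let $\mathcal X$ be the closure of $\mathcal F$ under finite limits in the presheaf category $\mathcal P(\mathcal O)$. Call a map in $\mathcal X$ a *covering* if each of its pullbacks to an object of $\mathcal F$ lies in $\mathcal F$. Let $\mathcal B$ be the $\infty$-category of spans in $\mathcal X$ whose forward leg is a covering.

We use two facts from [HHLN]: the span construction preserves limits, and backward and forward maps form a factorization system. By the first, the product of $\mathcal X$ makes $\mathcal B$ symmetric monoidal. The inclusion $j\colon\mathrm{Span}(\mathcal F)\to\mathcal B$ is fully faithful.

Call $N\colon\mathcal B\to\mathrm{Sp}$ *continuous* if $N|_{\mathcal X^{op}}$ is right Kan extended from $\mathcal O^{op}$. Equivalently, this restriction extends to a limit-preserving functor on $\mathcal P(\mathcal O)^{op}$.

**Proposition 2.1.** *Right Kan extension along $j$ identifies $\mathrm{TCart}_G$ with the continuous functors. These form a localization of $\mathrm{Fun}(\mathcal B,\mathrm{Sp})$ compatible with Day convolution.*

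*Proof.* The spectrum $(j_*M)(X)$ is a limit over the spans from $X$ to objects of $\mathcal F$. The backward maps form a full subcategory $(\mathcal F_{/X})^{op}$ of this index category. Factorization gives a right adjoint to its inclusion, so the limit can be computed on this subcategory. Hence $j_*M|_{\mathcal X^{op}}$ is the right Kan extension of $M|_{\mathcal F^{op}}$. A functor on $\mathcal F^{op}$ preserves finite products exactly when it is right Kan extended from $\mathcal O^{op}$. The first assertion follows by transitivity of Kan extensions.

Continuity is locality with respect to a set of maps, so the continuous functors form a localization. For compatibility it suffices that they be closed under internal homs out of arbitrary objects, and hence out of corepresentables. The internal hom from the functor corepresented by $X$ to $N$ is $N(X\times-)$. It is continuous if $N$ is, because $X\times-$ preserves colimits of presheaves. ∎

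We obtain a tensor product $\boxtimes$ that preserves colimits in each variable. Let $\mathbb S\langle X\rangle$ corepresent $M\mapsto M(X)$. Then $\mathbb S\langle X\rangle\boxtimes\mathbb S\langle Y\rangle\simeq\mathbb S\langle X\times Y\rangle$, and the unit is $\mathbb S\langle *\rangle$.

There are exterior products $M(X)\otimes N(Y)\to(M\boxtimes N)(X\times Y)$, natural in spans. Restriction to the diagonal gives internal products, which are preserved by all restrictions. For a covering $b\colon X\to Y$, pulling back $b\times1$ and $1\times b$ along the diagonal of $Y$ gives
$$b_!(x\cdot b^*y)=b_!(x)\cdot y,\qquad b_!(b^*x\cdot y)=x\cdot b_!(y).\tag{1}$$

The object $E=\mathbb S\langle h\rangle$ is a compact generator. As in [Ba], put
$$\mathcal R_A=\mathrm{end}_A(A\boxtimes E)^{op}.$$
Then $\mathrm{LMod}_A(\mathrm{TCart}_G)\simeq\mathrm{LMod}_{\mathcal R_A}(\mathrm{Sp})$ by the Schwede–Shipley theorem [HA, 7.1.2.1]. By Yoneda, $\mathcal R_A$ is the endomorphism ring of the underlying spectrum functor on $A$-modules. Evaluation at the tautological class $\iota$ identifies it with $(A\boxtimes E)(h)$.

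The next lemma is a form of the Segal–tom Dieck splitting; compare [Mc]. For a presheaf $X$, let $C(X)=(\mathcal O_{/X\times h})^{\simeq}$. This is the space of spans $X\leftarrow Z\to h$ with $Z\in\mathcal O$.

**Lemma 2.2.** *For $X\in\mathcal X$, the natural map $\mathbb S[C(X)]\to\mathbb S\langle X\rangle(h)$ is an equivalence.*

*Proof.* The functor $C(X)=\operatorname{colim}_{Z\in(\mathcal O_{/h})^\simeq}X(Z)$ preserves colimits. By continuity, $\mathbb S\langle X\rangle=\operatorname{colim}_{h\to X}E$. So we may assume $X=h$.

The spectrum $E(h)$ is the group completion of the commutative monoid of spans from $h$ to $h$. Decomposing the apex into components shows that this monoid is free on $C(h)$. Its group completion is $\mathbb S[C(h)]$ by the Barratt–Priddy–Quillen theorem. ∎

## 3. The underlying spectrum of $\mathcal R_A$

For $g\in G$ choose $\alpha_g\in\Gamma$ with $\alpha_gL=L\cap gL$, and put $\beta_g=g^{-1}\alpha_g\in\Gamma$. The map
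$$G\times\Gamma\to\Gamma\times\Gamma,\qquad(g,\delta)\mapsto(\alpha_g\delta,\beta_g\delta)\tag{2}$$
is bijective. Indeed, a preimage of $(\alpha,\beta)$ must have $g=\alpha\beta^{-1}$ and $\delta=\alpha_g^{-1}\alpha$. This $\delta$ lies in $\Gamma$ because $\alpha L\subseteq L\cap gL$.

The image of $(\alpha_g,\beta_g)\colon L\to L^2$ is the saturated sublattice $\{(x,y):x=gy\}$. So we can choose integer matrices $a_g,b_g$ with
$$\begin{pmatrix}\alpha_g&a_g\\ \beta_g&b_g\end{pmatrix}\in GL_{2r}(\mathbb Z).\tag{3}$$
For $s\in T$ put $p_{g,s}(z)=\alpha_gz+a_gs$ and $q_{g,s}(z)=\beta_gz+b_gs$. Regarding $G\times T$ as a constant presheaf, we obtain a map
$$(p,q)\colon(G\times T)\times h\longrightarrow h\times h.\tag{4}$$
It is an equivalence. Evaluated at $h$, it is the bijection (2) on components and the homeomorphism (3) on each component.

**Proposition 3.1.** *For every $M\in\mathrm{TCart}_G$, the natural map*
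$$\Theta_M\colon\mathbb S[G\times T]\otimes M(h)\to(M\boxtimes E)(h),\qquad(g,s,m)\mapsto(p_{g,s})_!\big(m\cdot q_{g,s}^*\iota\big),$$
*is an equivalence.*

*Proof.* Precisely, $\Theta_M$ applies the continuous family of spans
$$h\times h\xleftarrow{(1,\,q_{g,s})}h\xrightarrow{p_{g,s}}h$$
to the exterior product with $\iota$. Both sides preserve colimits in $M$, so it suffices to treat $M=E$.

By Lemma 2.2, $\Theta_E$ is induced by a map of spaces $G\times T\times C(h)\to C(h\times h)$. Composing spans shows that this map is
$$\big(g,s,\ h\xleftarrow{u}Z\xrightarrow{w}h\big)\longmapsto\big(h\times h\xleftarrow{(u,\,q_{g,s}w)}Z\xrightarrow{p_{g,s}w}h\big).$$
Up to the order of the factors, it is obtained by multiplying (4) by $h$ and applying $(\mathcal O_{/-})^\simeq$. Hence it is an equivalence. ∎

Taking $M=A$ proves the first assertion of Theorem A.

Write $f_\alpha,v_\alpha,d_\ell,x\in\pi_*\mathcal R_A$ for the operations $F_\alpha$, $V_\alpha$, $d_\ell$ and multiplication by $x\in\pi_*A$. Then $\Theta_A$ is given by
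$$(g,s,x)\mapsto[-a_gs]\,v_{\alpha_g}xf_{\beta_g}\,[b_gs].$$
Let $(e_i)$ be the standard basis of $L$. For $a,b\in L$ and $I\subseteq\{1,\dots,r\}$ define operators
$$D_{a,b}(y)=-d_ay+(-1)^{|y|}yd_b,\qquad D_{g,I}=\prod_{i\in I}D_{a_ge_i,\,b_ge_i}.$$
The diagonal of $T$ sends $d_\ell$ to $d_\ell\otimes1+1\otimes d_\ell$. So, for the $T$-action $y\mapsto[-a_gs]y[b_gs]$, the class $d_\ell$ acts as $D_{a_g\ell,b_g\ell}$. Also, $\pi_*\mathbb S[T]$ is free over $\pi_*\mathbb S$ on the products $\prod_{i\in I}d_{e_i}$. Proposition 3.1 therefore gives an isomorphism
$$\bigoplus_{g,I}\pi_{*-|I|}A\xrightarrow{\ \cong\ }\pi_*\mathcal R_A,\qquad(x_{g,I})\mapsto\sum D_{g,I}\big(v_{\alpha_g}x_{g,I}f_{\beta_g}\big).\tag{5}$$

## 4. The presentation

### The relations hold

We use two standard facts about the circle (see [He1, §1]). First, $d^2=\eta d$ in $\pi_*\mathbb S[S^1]$. Second, the transfer $\mathbb S[S^1]\to\mathbb S[S^1]$ of the $n$-fold covering sends $1$ to $n$ and $d$ to $d+(n-1)\eta$.

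The first fact and additivity of stabilization give (R1). Relations (R2) and (R3) follow from functoriality and the identity $\alpha(z+t)=\alpha z+\alpha t$. Relation (R4) is base change, since the pullback of $\alpha$ and $\beta$ is connected when $\alpha L+\beta L=L$. The first relation of (R6) holds because products are $T$-equivariant and $d_\ell$ is primitive. The others follow from multiplicativity of restriction and from (1).

For (R5), composition of spans gives, continuously in $t\in T$,
$$f_\alpha[t]v_\alpha=\sum_{\alpha s=t}[s].\tag{6}$$
The right side is the family of finite subsets of $T$ that defines the transfer of the covering $\alpha$. Thus $f_\alpha yv_\alpha=\mathrm{tr}_\alpha(y)$ for all $y\in\pi_*\mathbb S[T]$. In the bases $(u_i)$ and $(w_i)$, the map $\alpha$ is a product of circle coverings of degrees $n_i$. The transfer of a product is the smash product of the transfers, and (R5) follows.

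### The relations suffice

Let $Q$ be the ring presented in Theorem A. We have constructed a homomorphism $Q\to\pi_*\mathcal R_A$, and the isomorphism (5) factors through it. It therefore suffices to show that the elements $D_{g,I}(v_{\alpha_g}xf_{\beta_g})$ span $Q$ additively.

Since $2\eta=0$, $F_\alpha(\eta)=\eta$ and $d_\ell(\eta)=0$, the element $\eta$ is central in $Q$. By (R1) the $d_\ell$ anticommute. Let $\Lambda\subseteq Q$ be the subring generated by $\eta$ and the $d_\ell$. Products of subsets will denote additive spans. By (R6), $\Lambda\cdot\pi_*A=\pi_*A\cdot\Lambda$.

*Step 1. For $\gamma,\alpha\in\Gamma$ there are $\gamma',\alpha'\in\Gamma$ with $f_\gamma\Lambda v_\alpha\subseteq\Lambda v_{\gamma'}f_{\alpha'}\Lambda$.*

Choose $\delta\in\Gamma$ with $\delta L=\gamma L+\alpha L$. Write $\gamma=\delta\gamma_1$ and $\alpha=\delta\alpha_1$, so that $\gamma_1L+\alpha_1L=L$. Smith normal form and (R5) give $f_\delta\Lambda v_\delta\subseteq\Lambda$. Hence $f_\gamma\Lambda v_\alpha\subseteq f_{\gamma_1}\Lambda v_{\alpha_1}$.

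Every $d_\ell$ is a sum $d_{\gamma_1\ell'}+d_{\alpha_1\ell''}$. By anticommutativity and (R3), we can move factors of the first kind to the left of $f_{\gamma_1}$, and factors of the second kind to the right of $v_{\alpha_1}$. Thus $f_{\gamma_1}\Lambda v_{\alpha_1}\subseteq\Lambda f_{\gamma_1}v_{\alpha_1}\Lambda$. Now apply (R4).

*Step 2. Put $Y_g=v_{\alpha_g}(\pi_*A)f_{\beta_g}$. Then $Q=\sum_g\Lambda Y_g\Lambda$.*

The subgroup $\sum_{\alpha,\beta}\Lambda v_\alpha(\pi_*A)f_\beta\Lambda$ contains $1$. By (R2), (R3) and (R6), it is stable under left multiplication by $\Lambda$, by $\pi_*A$ and by each $v_\gamma$. It is stable under $f_\gamma$ by Step 1, because
$$f_{\alpha'}\Lambda(\pi_*A)f_\beta\subseteq(\pi_*A)f_{\beta\alpha'}\Lambda .$$
So it equals $Q$. Finally, write $(\alpha,\beta)=(\alpha_g\delta,\beta_g\delta)$ using (2). Then $v_\alpha xf_\beta=v_{\alpha_g}V_\delta(x)f_{\beta_g}\in Y_g$.

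*Step 3. We have $\Lambda Y_g\Lambda=\sum_ID_{g,I}Y_g$.*

The operators $D_{a,b}$ on $Q$ are additive in $(a,b)\in L^2$, and
$$D_{a,b}^2(y)=d_a^2y-yd_b^2=\eta D_{a,b}(y).$$
They therefore anticommute. Up to sign they include left and right multiplication by every $d_\ell$. Since $\eta Y_g\subseteq Y_g$, it follows that $\Lambda Y_g\Lambda$ is spanned by the images of $Y_g$ under the ordered square-free monomials in the operators attached to any basis of $L^2$.

Take the columns of (3) as the basis, ordered so that the operators $D_{\alpha_ge_i,\beta_ge_i}$ are applied first. These operators preserve $Y_g$, because (R3) and (R6) give
$$D_{\alpha_g\ell,\,\beta_g\ell}(v_{\alpha_g}xf_{\beta_g})=-v_{\alpha_g}d_\ell(x)f_{\beta_g}.$$
The remaining monomials are the $D_{g,I}$. This proves Theorem A. ∎

## 5. Discrete algebras

From now on $G=G_S$. A *Cartier module* is an abelian group with endomorphisms $F_n,V_n$ for $n\in\Gamma$ such that
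$$F_1=V_1=1,\quad F_mF_n=F_{mn},\quad V_mV_n=V_{mn},\quad F_nV_n=n,$$
and $F_mV_n=V_nF_m$ for coprime $m,n$. A *pairing* of Cartier modules is a bilinear map satisfying
$$F_n(xy)=F_n(x)F_n(y),\qquad V_n(xF_ny)=V_n(x)y,\qquad V_n(F_n(x)y)=xV_n(y).$$
A *Cartier ring* is a Cartier module with an associative unital ring structure whose product is a pairing and whose unit is fixed by every $F_n$. The Witt rings $W_S(k)$ are examples. For the $p$-typical version of the next lemma, compare [AN, §4.2].

**Lemma 5.1.** *Discrete algebras in $\mathrm{TCart}_G$ are the same as Cartier rings. The free Cartier ring on a set is torsion-free.*

*Proof.* By Lemma 2.2, $E$ is connective and $\pi_0E$ is free abelian on the classes $V_mF_n\iota$. These words also span the ring presented by the Cartier module relations, so that ring is $\pi_0\mathrm{end}(E)^{op}$. Hence discrete objects are exactly Cartier modules. The unit and $E\boxtimes E$ are connective by Lemma 2.2. So discrete algebras are algebras in Cartier modules for the product $\pi_0(-\boxtimes-)$.

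By (1), a map $\pi_0(M\boxtimes N)\to N'$ of Cartier modules gives a pairing. We claim that this is a bijection. Both maps and pairings turn direct sums and cokernels in $M$ or $N$ into products and kernels, so we may take $M=N=\pi_0E$.

By (4), maps then form the group $\pi_0N'(h\times h)=\prod_GN'$. The coordinates are the values $F_m\iota\cdot F_n\iota$ for coprime $m,n$. A pairing is determined by these same values, because its identities let us move all Verschiebungen, and then all common Frobenius factors, outside the product. This proves the claim.

It follows that $\pi_0(M\boxtimes N)$ is spanned by the elements $V_n(xy)$, so associativity can be tested on products of elements. Maps from the unit to $N'$ form the group $\pi_0N'(*)$ of elements fixed by all $F_n$. This proves the first assertion.

A free Cartier ring is $\pi_0$ of the tensor algebra on a sum of copies of $E$. It is thus a sum of groups $\pi_0\mathbb S\langle h^{\times i}\rangle$, and these are free abelian by Lemma 2.2. ∎

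For a Cartier ring $A$, write $R_i=\pi_i\mathcal R_A$. By Theorem A, $R_0$ is presented over $A$ by the $f_n$, the $v_n$ and the relations of degree zero. Also $R_0\cong\bigoplus_GA$ naturally in $A$, and $R_1=R_0dR_0$.

**Lemma 5.2.** *$\mathcal R_A$ is formal if and only if the truncation $\mathcal R_A\to HR_0$ has an $\mathbb E_1$-section.*

*Proof.* A formal ring has such a section. Conversely, a section makes $\mathcal R_A$ an algebra in $HR_0$-bimodules. The bimodule map $\Sigma HR_1=\tau_{\ge1}\mathcal R_A\to\mathcal R_A$ extends to the tensor algebra of $\Sigma HR_1$ over $HR_0$. The extension is an isomorphism on $\pi_0$ and $\pi_1$, so $\mathcal R_A$ is the $1$-truncation of this tensor algebra. That truncation depends only on the ring $R_0$ and the bimodule $R_1$. The same description applies to the dg ring $R(A)$. ∎

## 6. Formality

We construct the section by taking homotopy fixed points for the reflection of the circle. This is a variant of the classical method of splitting by weights.

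### The reflection

Conjugation by $z\mapsto-z$ sends the map $nz+t$ to $nz-t$. This defines an action of $C_2=\langle\sigma\rangle$ on $\mathcal O$ that fixes $h$. The constructions of §2 are functorial, so $C_2$ acts on $\mathcal X$, on $\mathcal B$, and symmetric monoidally on $\mathrm{TCart}_G$. The object $E$ is a homotopy fixed point.

Let $A$ be a Cartier ring. Since $\sigma$ fixes the maps $n\colon h\to h$, the identification $(\sigma A)(h)=A(h)$ is an isomorphism of Cartier rings. Cartier rings form an ordinary category, so these identity maps make $A$ a homotopy fixed algebra, naturally in $A$.

Consequently $C_2$ acts on the $\mathbb E_1$-ring $\mathcal R_A$, naturally in $A$. On homotopy groups it fixes $A$, $f_n$ and $v_n$, and it sends $d$ to $-d$. So it acts by $+1$ on $R_0$ and by $-1$ on $R_1$.

**Assume now that $A$ has no $2$-torsion.** By (5), neither does $R_1$. Hence $H^0(C_2;R_1)=H^2(C_2;R_1)=0$ and $H^1(C_2;R_1)=R_1/2$. It follows that $\tau_{\ge0}(\mathcal R_A^{hC_2})$ is an ordinary ring $P$, and that there is an exact sequence
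$$0\to R_1/2\to P\to R_0\to0.\tag{7}$$
We have an $\mathbb E_1$-map $HP\to\mathcal R_A$, natural in $A$. It therefore suffices to split $P\to R_0$ as a map of ordinary rings.

### Relations in $P$

The ring $P$ acts on $\pi_0(M(h)^{hC_2})$ for every homotopy fixed $A$-module $M$. Identities in $P$ can be tested on these groups, by taking $M=A\boxtimes E$ and the class $\iota$.

The maps $z\mapsto nz$ and $z\mapsto z+\frac12$ are strictly fixed by $\sigma$. They define elements $f_n$, $v_n$ and $\theta=[\frac12]$ of $P$. Multiplication defines a ring map $A=\pi_0(A(h)^{hC_2})\to P$.

Since $\mathcal B^{hC_2}$ is the corresponding category of spans in $\mathcal X^{hC_2}$, functoriality, base change and (1) all hold equivariantly. Thus (R2), (R4) and the last three relations of (R6) hold in $P$. For the same reason,
$$\theta^2=1,\qquad\theta f_n=f_n\theta^n,\qquad v_n\theta=\theta^nv_n,\qquad\theta x=x\theta\quad(x\in A).$$

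Now consider (6) equivariantly, for $t\in\{0,\frac12\}$. The reflection permutes the summands by $s\mapsto-s$. A fixed summand $s=0$ or $s=\frac12$ contributes $1$ or $\theta$ respectively. A free orbit contributes the additive transfer of $[s]=1\in R_0$ to $P$. This transfer equals $2$, because it can be computed in the discrete spectrum $A(h)$ with trivial action, which maps equivariantly to $\mathcal R_A$.

For odd $n$, the only fixed solution of $ns=0$ is $0$. For even $n$, the equation $ns=\frac12$ has no fixed solution. Therefore
$$f_nv_n=n\quad(n\text{ odd}),\qquad f_n\theta v_n=n\quad(n\text{ even}).\tag{8}$$

### Proof of Theorem B(1)

Suppose $2\notin S$. If $A$ has no $2$-torsion, we have just shown that the elements $x,f_n,v_n$ of $P$ satisfy all the defining relations of $R_0$. This gives a section $HR_0\to HP\to\mathcal R_A$. Its first factor is a natural map of ordinary rings, so the section is a natural transformation of functors of $A$.

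For arbitrary $A$, let $A_\bullet\to A$ be the standard simplicial resolution by free Cartier rings. Its terms are torsion-free by Lemma 5.1, and $|HA_\bullet|\simeq HA$. Realizations of ring spectra are computed on underlying spectra. The natural decomposition in Theorem A therefore gives
$$|\mathcal R_{A_\bullet}|\simeq\mathcal R_A,\qquad|H\pi_0\mathcal R_{A_\bullet}|\simeq H\pi_0\mathcal R_A .$$
The natural sections for $A_\bullet$ realize to a section for $A$. Apply Lemma 5.2. ∎

### Proof of Theorem B(2)

The two-sided ideal $V_2(A/2)$ has square zero, since $V_2(x)V_2(y)=2V_2(xy)$. So the projection $\delta\colon A\to A/2\to V_2(A/2)$ along $B$ is a derivation. As maps to $A/2$,
$$F_n\delta=n\,\delta F_n,\qquad\delta V_n=(n-1)V_n+nV_n\delta.\tag{9}$$
For odd $n$ these hold because $F_n$ and $V_n$ preserve both summands. For even $n$ they say that $F_n\delta=0$ and $\delta V_n=V_n$. These follow from $F_2V_2=2$ and $V_n=V_2V_{n/2}$.

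Put $\epsilon=\theta-1$. By (7), $2\epsilon=0$, and hence $\epsilon^2=-2\epsilon=0$. The element $\epsilon$ commutes with $A$ and satisfies $\epsilon f_n=nf_n\epsilon$ and $v_n\epsilon=n\epsilon v_n$. Define elements of $P$ by
$$\tilde x=x+\epsilon\,\delta(x),\qquad\tilde v_n=\theta^{n-1}v_n .$$
We check that $\tilde x$, $f_n$ and $\tilde v_n$ satisfy the relations of $R_0$.

- The map $x\mapsto\tilde x$ is a ring homomorphism, because $\delta$ is a derivation.
- We have $\tilde v_m\tilde v_n=\theta^{m-1+m(n-1)}v_{mn}=\tilde v_{mn}$.
- We have $f_n\tilde v_n=n$ by (8).
- For coprime $m,n$ we have $f_m\tilde v_n=\tilde v_nf_m$. Indeed, either $n$ is odd and $\tilde v_n=v_n$, or $m$ is odd and $f_m$ commutes with $\theta$.

The remaining relations follow from (9):
$$\begin{aligned}
f_n\tilde x&=F_n(x)f_n+F_n(\delta x)f_n\epsilon=\widetilde{F_nx}\,f_n,\\
\tilde x\tilde v_n&=\theta^{n-1}\big(v_nF_n(x)+\epsilon v_nF_n(\delta x)\big)=\tilde v_n\widetilde{F_nx},\\
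\tilde v_n\tilde xf_n&=V_n(x)+\epsilon\big((n-1)V_n(x)+nV_n(\delta x)\big)=\widetilde{V_nx}.
\end{aligned}$$
So $P\to R_0$ splits, and Lemma 5.2 applies. ∎

### Proof of Corollary C

Modules over the Eilenberg–Mac Lane spectrum of a dg ring form its derived $\infty$-category [Sh]. So it suffices to prove formality. For odd $p$ this is Theorem B(1).

Let $p=2$. In each listed case $k$ is either $2$-torsion-free or a reduced $\mathbb F_2$-algebra, so $W(k)$ has no $2$-torsion. By Theorem B(2), it suffices to split the square-zero extension $W(k)/2\to k/2$. For perfect $k$ this map is an isomorphism. In the other cases $k/2$ is zero or formally smooth over $\mathbb F_2$, so a splitting exists. ∎

## 7. Non-formality at the prime 2

Assume $2\in S$ and drop the index $2$ from $F,V,f,v$. For an $A$-module $M$ put
$$K(M)=\mathrm{fib}\big(F\colon M(h)\to M(h)\big),\qquad J(M)=\mathrm{fib}\big(2\colon M(h)\to M(h)\big).$$
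Let $\partial\colon\pi_1M\to\pi_0K(M)$ be the boundary map.

By (6), $FV\simeq[0]+[\frac12]$. Following the path $[0]+[u]$, with $u$ running from $\frac12$ down to $0$, gives a natural homotopy $\mathcal H\colon FV\simeq2$. It induces a natural map $\bar V\colon J(M)\to K(M)$ lying over $V$. Multiplicativity of $F$ gives a product $K(A)\otimes M(h)\to K(M)$, and bilinearity gives a product $J(A)\otimes M(h)\to J(M)$.

The obstruction to formality is that $\bar V$ fails the projection formula.

**Lemma 7.1.** *Let $\xi\in\pi_0J(A)$ have image $x\in\pi_0A$, and let $m\in\pi_0M$. Then*
$$\bar V(\xi\cdot Fm)-\bar V(\xi)\cdot m=\pm\,\partial(x\cdot Fdm).$$

*Proof.* The two terms on the left come from maps $J(A)\to K(M)$. Each is induced on vertical fibres by a square
$$\begin{array}{ccc}
A(h)&\xrightarrow{\ y\,\mapsto\,V(y\cdot Fm)\,\simeq\,V(y)\cdot m\ }&M(h)\\
{\scriptstyle2}\downarrow&&\downarrow{\scriptstyle F}\\
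A(h)&\xrightarrow{\qquad y\,\mapsto\,y\cdot Fm\qquad}&M(h).
\end{array}$$
The first square is filled by $\mathcal H$ applied to $y\cdot Fm$. The second is filled by $F(Vy\cdot m)\simeq FVy\cdot Fm$, followed by $\mathcal H$ applied to $y$. Both fillers arise by applying a path of spans from $h\times h$ to $h$ to the exterior product $y\times m$. We compute these paths.

For $(a,b)\in T^2$, let $\mathsf s(a,b)$ be the span with identity forward leg and backward leg $z\mapsto(z+a,\,2z+b)$. It sends $y\times m$ to $[a]y\cdot F[b]m$.

The composite of the top and right arrows is the span with apex $\{(z',z):2z'=2z\}$, backward leg $(z',2z)$ and forward leg $z$. This span is $\mathsf s(0,0)+\mathsf s(\frac12,0)$. All pullbacks involved are strict pullbacks along coverings. So both fillers begin with the same identification, namely the unique strict isomorphism between these two spans.

The first filler then follows $\mathsf s(0,0)+\mathsf s(u,2u)$, because $[u](y\cdot Fm)=[u]y\cdot F[2u]m$. The second follows $\mathsf s(0,0)+\mathsf s(u,0)$. In $T^2$, these two paths from $(\frac12,0)$ to $(0,0)$ differ by one turn around the second circle.

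Hence the fillers differ by the map $\Sigma A(h)\to M(h)$ given by $y\mapsto\pm\,y\cdot Fdm$. Changing a filler by such a map changes the induced map on fibres by its composite with the projection $J(A)\to A(h)$ and the boundary map. ∎

### Proof of Theorem B(3)

Suppose that $V(x)=\sum_iy_iz_i$ with $F(y_i)=F(z_i)=0$, and that $\mathcal R_A$ is formal. We show that $x\in F(A)$.

First, $2x=FV(x)=0$. Since $A$ is discrete, $\pi_0J(A)=\ker(2)$ and $\pi_0K(A)=\ker F$. So we may regard $x$ as an element of the first group, and $y_i$ and $V(x)=\bar V(x)$ as elements of the second.

Take $M=A\boxtimes E$. Then $K=K(M)$ is the fibre of left multiplication by $f$ on $\mathcal R_A$, so it is a right $\mathcal R_A$-module. An element $c\in R_0$ acts through the endomorphism of $M$ that sends $\iota$ to $c\iota$. There is an exact sequence of right $R_0$-modules
$$0\to R_1/fR_1\xrightarrow{\ \partial\ }\pi_0K\to\{c\in R_0:fc=0\}\to0.\tag{10}$$
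An $\mathbb E_1$-section $HR_0\to\mathcal R_A$ is a map of $HR_0$-bimodules. Taking fibres of left multiplication by $f$ shows that (10) has a right $R_0$-linear splitting $\rho$.

The classes $\kappa_0=\bar V(x\cdot\iota)$ and $\kappa_i=y_i\cdot\iota$ in $\pi_0K$ lift $vx$ and $y_i$. By naturality, associativity and Lemma 7.1,
$$\kappa_0f-\sum_i\kappa_iz_i=\bar V(x\cdot F\iota)-\Big(\sum_iy_iz_i\Big)\cdot\iota=\pm\,\partial(xfd).$$
On the other hand, $\rho(vx)f-\sum_i\rho(y_i)z_i=\rho(vxf-V(x))=0$. Two lifts of the same element differ by an element in the image of $\partial$. Therefore
$$xfd\in fR_1+R_1f+\sum_iR_1z_i.\tag{11}$$

The presentation in Theorem A is graded by $G$. Here $v_n$ has weight $n$, $f_n$ has weight $1/n$, and $A$ and $d$ have weight $1$. Apply (5) with $(a_g,b_g)=(0,1)$ for $g=1$ and $g=\frac12$. It shows that the weight $1$ part of $R_1$ is $Ad$, and that $a\mapsto afd$ is a bijection from $A$ onto the weight $\frac12$ part.

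The weight $\frac12$ parts of the terms on the right of (11) are
$$fAd=F(A)fd,\qquad Adf=2Afd,\qquad Afdz_i=AF(z_i)fd=0.$$
So $x\in F(A)+2A$. Since $2=FV$, this gives $x\in F(A)$, and the criterion is proved.

It remains to treat $A=W_S(k_0)$. Put $c_i=a_ib_i$. Grade $k_0$ by $\mathbb Z^3$, with $a_i$ in degree $e_i$ and $b_i$ in degree $-e_i$. The part of degree zero is
$$\mathbb F_2[c_1,c_2,c_3]/(c_i^2,\ c_1+c_2+c_3)=\mathbb F_2[c_1,c_2]/(c_1^2,c_2^2).$$
Hence $c_1c_2\ne0$, and in $k_0[[t]]$ we have
$$(1-c_1t)(1-c_2t)(1-c_3t)=1-c_1c_2t^2 .$$
Identify the big Witt vectors with $1+tk_0[[t]]$, and let $\omega(c)=1-ct$ be the Teichmüller lift. The last identity says
$$\sum_i\omega(a_i)\,\omega(b_i)=V\big(\omega(c_1c_2)\big).$$
It also holds in the quotient $A=W_S(k_0)$.

We have $F\omega(a_i)=\omega(a_i^2)=0$, and likewise $F\omega(b_i)=0$. So $x=\omega(c_1c_2)$ satisfies $V(x)\in(\ker F)^2$. For any $w\in A$, the first Witt coordinate of $F(w)$ is $w_1^2+2w_2=w_1^2$, which lies in $\mathbb F_2\subset k_0$. The first coordinate of $x$ is $c_1c_2\notin\mathbb F_2$. Thus $x\notin F(A)$, and $\mathcal R_{W_S(k_0)}$ is not formal. ∎
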